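\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Fredholm determinants for the Ising diagonal correlations]{An elementary proof of the equality of two Fredholm determinants for the Ising model diagonal correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below the critical temperature the diagonal correlations of the square lattice Ising model expand in multiple integrals called form factors. Witte and Forrester showed that these are the Neumann coefficients of two Fredholm determinants, with an Appell kernel on $(0,1)$ and a hypergeometric kernel on the integers respectively. We give a short proof which stays on the unit interval. Using one integration by parts we identify the hypergeometric kernel, diagonal included, with the moments of a measure on the unit square. The three expressions then become three readings of a single integral. No orthogonal polynomials, Toeplitz or Hankel operators, or contour integrals are needed.
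\end{abstract}

\maketitle

\section{Form Factors of the Diagonal Correlations}\label{FF}

The square lattice Ising model places a spin $\sigma_{i,j}=\pm1$ at each site of $\mathbb Z^2$. In zero field, a configuration in a finite box has probability proportional to
\[
 \exp\Big(J_1\sum\sigma_{i,j}\sigma_{i+1,j}+J_2\sum\sigma_{i,j}\sigma_{i,j+1}\Big),\qquad J_1,J_2>0 .
\]
On the infinite lattice the diagonal correlation $\langle\sigma_{0,0}\sigma_{n,n}\rangle$ is an $n\times n$ Toeplitz determinant \cite{MW}. It depends on the couplings only through $t=(\sinh 2J_1\sinh 2J_2)^{-2}$, and in the low temperature phase $t<1$ it tends to $(1-t)^{1/4}$ as $n\to\infty$.

The systematic study of the corrections to such limits goes back to Wu \cite{Wu} and to Wu, McCoy, Tracy and Barouch \cite{WMTB}. On the diagonal the outcome is that $\langle\sigma_{0,0}\sigma_{n,n}\rangle$ is the value at $\lambda=1$ of
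\begin{equation}\label{Clambda}
 C_-(n,n;\lambda)=(1-t)^{1/4}\Big(1+\sum_{p\ge1}\lambda^{2p}f^{(2p)}_{n,n}\Big),
\end{equation}
a series studied for general $\lambda$ in \cite{BHMMOZ}. To write down its coefficients put
\[
 R(x)=(1-x)(1-tx),\qquad w(x)=\sqrt{R(x)/x},\qquad \Delta(x)=\prod_{1\le j<k\le p}(x_j-x_k).
\]
The form factors, as found in \cite{Bu,BL,LM}, are then
\begin{equation}\label{ff}
 f^{(2p)}_{n,n}=\frac{t^{p(n+p)}}{(p!)^2\pi^{2p}}\int_{(0,1)^{2p}}
 \frac{\Delta(x)^2\Delta(y)^2}{\prod_{j,k=1}^p(1-tx_ky_j)^2}
 \prod_{j=1}^p(x_jy_j)^n\frac{w(x_j)}{w(y_j)}\,dx_j\,dy_j .
\end{equation}
We take \eqref{ff} as a definition and use nothing else about the model. From now on $t$ is any complex number with $|t|<1$, and a value of $t^{1/2}$ is fixed. Since $\operatorname{Re}R>0$ on $(0,1)$, all powers of $R$ can be given their principal values.

Witte and Forrester \cite{WF} proved that the series in \eqref{Clambda} is a Fredholm determinant in two ways, one continuous and one discrete. Our purpose is to give a simpler proof. Section \ref{TK} states their theorem and reviews the earlier arguments, of which the closest to ours is that of Tracy and Widom \cite{TW}. In Section \ref{EI} we write the discrete kernel as an integral over the unit square, and in Section \ref{EQ} we deduce the theorem.

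\section{The Appell and Hypergeometric Kernels}\label{TK}

\subsection{The two Neumann expansions}
The continuous kernel of \cite{WF} is defined for $u,v\in(0,1)$ by
\begin{equation}\label{Kc}
 K^-(u,v)=-\frac{t^{n+1}}{\pi^2}\,g(u)g(v)\,\frac{u\Phi(u)-v\Phi(v)}{u-v},
\end{equation}
where, with $F_1$ the first Appell function,
\[
 g(u)=u^{n/2+1/4}R(u)^{-1/4},\qquad
 \Phi(u)=\frac{\Gamma(n+\frac12)\Gamma(\frac32)}{(n+1)!}\,F_1(n+\tfrac12;-\tfrac12,1;n+2;t,tu).
\]
The discrete kernel is
\begin{equation}\label{Kd}
 K(i,j)=\frac{(-\frac12)_{i+1}(\frac12)_{j+1}}{i!\,j!}\,t^{(i+j)/2+1}\,\frac{P_iQ_j-P_jQ_i}{i-j},
\end{equation}
where
\[
 P_i={}_2F_1(\tfrac12,i+\tfrac32;i+1;t),\qquad
 Q_i=\frac1{i+1}\,{}_2F_1(\tfrac12,i+\tfrac12;i+2;t).
\]
It arises when the identity of Geronimo and Case \cite{GC} and Borodin and Okounkov \cite{BO} is applied to the Ising Toeplitz determinant. The diagonal values of both kernels are defined as limits. In particular \eqref{Kd} is read for real $i,j>-\frac12$, with $(a)_i=\Gamma(a+i)/\Gamma(a)$ and $i!=\Gamma(i+1)$, and $K(i,i)=\lim_{j\to i}K(i,j)$. (For real indices and $t\ne0$, powers of $t$ refer to a value of $\log t$ consistent with $t^{1/2}$.)

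The first equality below is the main result of \cite{WF}, their Proposition 3.1. The Appell expression comes from their Proposition 2.2, which we also reprove.

\begin{proposition}[Witte and Forrester]\label{main}
For $|t|<1$ and integers $n\ge0$, $p\ge1$,
\begin{equation}\label{three}
 f^{(2p)}_{n,n}=(-1)^p\sum_{n_1>\dots>n_p\ge n}\det[K(n_j,n_k)]_{j,k=1}^p
 =\frac{(-1)^p}{p!}\int_{(0,1)^p}\det[K^-(y_j,y_k)]_{j,k=1}^p\,dy_1\cdots dy_p .
\end{equation}
Hence the Fredholm determinants of $K$ on $\{n,n+1,\dots\}$ and of $K^-$ on $(0,1)$, defined by their Neumann series, satisfy
\begin{equation}\label{dets}
 1+\sum_{p\ge1}\lambda^{2p}f^{(2p)}_{n,n}
 =\det(\mathbb I-\lambda^2\mathbb K_{n,n+1,\dots})
 =\det(\mathbb I-\lambda^2\mathbb K^-_{(0,1)}),
\end{equation}
and the series converge for every $\lambda\in\mathbb C$.
\end{proposition}

\subsection{Earlier proofs}
The proof in \cite{WF} extends the scattering theory of \cite{GC} to bi-orthogonal polynomials and inserts $\lambda$ into their jump conditions. It solves the deformed problem twice, by Marchenko equations and by Wiener--Hopf iteration, and then follows $\lambda$ through the calculation of \cite{LM}.

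The shortest route that we know in the literature joins two other papers. Borodin and Okounkov \cite[Remark 2 and Example 3]{BO} start from a double contour integral. They differentiate it under a dilation of the contours and evaluate the resulting single contour integrals, obtaining \eqref{Kd} for $i\ne j$. As they point out, this gives nothing for $i=j$. The diagonal limit needs a separate argument, which they only indicate. Tracy and Widom \cite[\S III]{TW} start from the same double integral, viewed as a product of two Hankel matrices. They apply Andr\'eief's identity twice, symmetrise, collapse the contours onto a branch cut, and evaluate a Cauchy determinant to reach \eqref{ff}. They state the result summed over $n$, but their argument applies to each $n$.

That route passes through contour integrals, although none occurs in \eqref{three}. We remove this layer altogether. One real calculation, Proposition \ref{moment}, replaces the evaluation of the contour integrals, their deformation onto the cut, and the separate treatment of the diagonal. The summation which follows it is adapted from \cite{TW}, and is arranged so that linearity of the determinant replaces both uses of Andr\'eief's identity.

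\subsection{Classical formulae}
We quote only three facts. The first is the Euler integral \cite[(15.6.1), (16.15.1)]{DLMF}: for $c>b>0$ and $|u|,|v|<1$,
\begin{equation}\label{euler}
 \int_0^1\frac{x^{b-1}(1-x)^{c-b-1}}{(1-ux)^{a}(1-vx)^{a'}}\,dx
 =\frac{\Gamma(b)\Gamma(c-b)}{\Gamma(c)}\,F_1(b;a,a';c;u,v),
\end{equation}
where for $a'=0$ the Appell function reduces to ${}_2F_1(a,b;c;u)$. The second is Euler's transformation \cite[(15.8.1)]{DLMF},
\begin{equation}\label{transf}
 {}_2F_1(a,b;c;t)=(1-t)^{c-a-b}\,{}_2F_1(c-b,c-a;c;t).
\end{equation}
The third is Cauchy's determinant \cite[Ch.~I, \S4, Example 6]{Mac},
\begin{equation}\label{cauchy}
 D:=\det\Big[\frac1{1-tx_ky_j}\Big]_{j,k=1}^p
 =\frac{t^{p(p-1)/2}\Delta(x)\Delta(y)}{\prod_{j,k=1}^p(1-tx_ky_j)} .
\end{equation}

\section{Euler Integral for the Discrete Kernel}\label{EI}

For real $i,j>-\frac12$ define
\begin{equation}\label{M}
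 M(i,j)=\frac1{\pi^2}\int_0^1\!\!\int_0^1\frac{x^iy^j}{1-txy}\,\frac{w(x)}{w(y)}\,dx\,dy .
\end{equation}
The factors $1-tx$, $1-ty$ and $1-txy$ have modulus at least $1-|t|$. Thus \eqref{M} and the other integrals of this section converge absolutely, and $M$ is continuous by dominated convergence.

We evaluate $M$ by finding two linear equations for the pair $M(i,j)$, $M(j,i)$. The first is suggested by \eqref{Kd}, from which $(i+\frac12)K(i,j)$ is seen to be symmetric.

\begin{proposition}\label{moment}
For all real $i,j>-\frac12$, including $i=j$, we have $K(i,j)=-t^{(i+j)/2+1}M(i,j)$.
\end{proposition}

\begin{proof}
The part of the integrand of \eqref{M} which depends on $x$ is $x^{i-1/2}\sqrt{R(x)}/(1-txy)$, and
\[
 -\frac{\partial}{\partial x}\,\frac{\sqrt{R(x)}}{1-txy}
 =\frac{(1+t)(1+txy)-2t(x+y)}{2(1-txy)^2\sqrt{R(x)}} .
\]
Since $x^{i+1/2}\sqrt{R(x)}$ vanishes at $0$ and at $1$, integration by parts in $x$ gives
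\[
 (i+\tfrac12)M(i,j)=\frac1{2\pi^2}\int_0^1\!\!\int_0^1x^{i+1/2}y^{j+1/2}\,
 \frac{(1+t)(1+txy)-2t(x+y)}{(1-txy)^2\sqrt{R(x)}\sqrt{R(y)}}\,dx\,dy .
\]
The fraction is symmetric in $x$ and $y$. Therefore
\begin{equation}\label{first}
 (i+\tfrac12)M(i,j)=(j+\tfrac12)M(j,i).
\end{equation}

For a polynomial $h(x,y)$ write
\[
 \langle h\rangle=\frac1{\pi^2}\int_0^1\!\!\int_0^1h(x,y)\,\frac{x^{i-1}y^{j-1}}{w(x)w(y)}\,dx\,dy .
\]
From $w(x)^2=x^{-1}-(1+t)+tx$ we get $w(y)^2-w(x)^2=(x-y)(1-txy)/(xy)$. So if we interchange $x$ and $y$ in $M(j,i)$ and subtract $M(i,j)$, the denominator $1-txy$ cancels:
\begin{equation}\label{second}
 M(j,i)-M(i,j)=\langle x-y\rangle .
\end{equation}
Eliminating $M(j,i)$ between \eqref{first} and \eqref{second} gives
\begin{equation}\label{solved}
 (i-j)M(i,j)=(j+\tfrac12)\langle x-y\rangle .
\end{equation}

It remains to recognise the right-hand side. With $c_i=(\frac12)_i/i!$, formulae \eqref{euler} and \eqref{transf} give
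\[
 \frac1\pi\int_0^1(1-tx)\frac{x^{i-1}}{w(x)}\,dx=c_i\,{}_2F_1(-\tfrac12,i+\tfrac12;i+1;t)=(1-t)c_iP_i,
 \qquad
 \frac1\pi\int_0^1(1-x)\frac{x^{i-1}}{w(x)}\,dx=\tfrac12c_iQ_i .
\]
Because $(1-t)(x-y)=(1-tx)(1-y)-(1-ty)(1-x)$, it follows that
\[
 \langle x-y\rangle=\tfrac12c_ic_j(P_iQ_j-P_jQ_i).
\]
The first factor in \eqref{Kd} equals $-\frac12(j+\frac12)c_ic_j$, so \eqref{solved} is the assertion for $i\ne j$. Since $M$ is continuous, letting $j\to i$ gives the case $i=j$.
\end{proof}

\begin{remark}
For distinct integers $i,j$ this formula also follows by combining \cite{BO} with the contour deformation in \cite{TW}. What we believe to be new is its proof through \eqref{first} and \eqref{second}. The dilation argument of \cite{BO} amounts to integrating by parts in both variables. It cannot be applied as it stands to \eqref{M}, because the derivative of $1/w(y)$ is not integrable at $y=1$. Comparing $M$ with its transpose avoids taking that derivative.
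\end{remark}

\section{Equality of the Neumann Expansions}\label{EQ}

\subsection{Three readings of one integral}
Introduce the finite complex measure
\[
 d\mu(x,y)=\frac t{\pi^2}\,\frac{w(x)}{w(y)}\,\frac{dx\,dy}{1-txy}
\]
on the unit square, and let $\|\mu\|$ be its total variation. For integers $i,j\ge0$, Proposition \ref{moment} says that
\begin{equation}\label{Kmu}
 -K(i,j)=\int(t^{1/2}x)^i(t^{1/2}y)^j\,d\mu(x,y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}]
We show that each of the three expressions in \eqref{three} equals $I_p/p!$, where, with $D$ as in \eqref{cauchy},
\begin{equation}\label{Ip}
 I_p=\int\det\Big[\frac{(tx_ky_j)^n}{1-tx_ky_j}\Big]\prod_{j=1}^pd\mu(x_j,y_j)
 =\frac{t^{p(n+1)}}{\pi^{2p}}\int_{(0,1)^{2p}}D\,\prod_{j=1}^p\frac{(x_jy_j)^n}{1-tx_jy_j}\,\frac{w(x_j)}{w(y_j)}\,dx_j\,dy_j .
\end{equation}
All determinants are $p\times p$, with rows indexed by $j$ and columns by $k$.

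\smallskip
\noindent\emph{The discrete kernel.}
Insert \eqref{Kmu} into $\det[-K(n_j,n_k)]$, using the variables $(x_j,y_j)$ in row $j$. Then move the common factor $(t^{1/2}x_j)^{n_j}$ from row $j$ to column $j$. This gives
\begin{equation}\label{minor}
 \det[-K(n_j,n_k)]=\int\det\big[(tx_ky_j)^{n_k}\big]\prod_{j=1}^pd\mu(x_j,y_j).
\end{equation}
The integrand is bounded by $p!\,|t|^{n_1+\dots+n_p}$, so we may sum under the integral over all $n_1,\dots,n_p\ge n$. The index $n_k$ occurs only in column $k$, where it produces a geometric series, and the sum is therefore $I_p$. The left-hand side of \eqref{minor} is symmetric in the $n_k$ and vanishes when two of them coincide. Hence its sum over $n_1>\dots>n_p\ge n$ is $I_p/p!$.

\smallskip
\noindent\emph{The form factor.}
Relabelling $x_1,\dots,x_p$ by a permutation $\tau$ multiplies $D$ by $\operatorname{sgn}\tau$. In the last integral of \eqref{Ip} we may therefore replace $\prod_j(1-tx_jy_j)^{-1}$ by $\operatorname{sgn}\tau\prod_j(1-tx_{\tau(j)}y_j)^{-1}$, and so by the average of this over $\tau$, which is $D/p!$. Substituting \eqref{cauchy} for both factors $D$ gives $I_p=p!\,f^{(2p)}_{n,n}$. This proves the first equality in \eqref{three}.

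\smallskip
\noindent\emph{The Appell kernel.}
By \eqref{euler}, $\Phi(u)=\int_0^1x^nw(x)(1-txu)^{-1}dx$. Thus \eqref{Kc} reads
\[
 -K^-(u,v)=\frac{t^{n+1}}{\pi^2}\,g(u)g(v)\int_0^1\frac{x^nw(x)\,dx}{(1-txu)(1-txv)},
 \qquad g(u)^2=\frac{u^n}{w(u)} .
\]
In the last integral of \eqref{Ip}, absorb the factor $x_k^nw(x_k)/(1-tx_ky_k)$ into column $k$ of $D$. Then $x_k$ occurs only in that column. Integrating over each $x_k$ leaves $I_p=\int\det[-K^-(y_j,y_k)]\,dy_1\cdots dy_p$, which completes the proof of \eqref{three}.

\smallskip
Finally, $n_1>\dots>n_p\ge0$ forces $n_k\ge p-k$. The bound on the integrand of \eqref{minor} then gives
\[
 |f^{(2p)}_{n,n}|\le p!\,\Big(\frac{\|\mu\|}{1-|t|}\Big)^p|t|^{p(p-1)/2}.
\]
So for any $\lambda\in\mathbb C$ we may multiply \eqref{three} by $\lambda^{2p}$ and sum over $p$, obtaining \eqref{dets}.
\end{proof}

\begin{remark}
An integral of the form \eqref{Ip}, and its symmetrisation, appear in \cite[\S III]{TW}. Note that the symmetrisation and Cauchy's determinant serve only to reach \eqref{ff}. Given \eqref{Kmu} and the Euler integral for $\Phi$, the two Fredholm determinants are equal by linearity of the determinant alone.
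\end{remark}

\subsection{An explicit example}
As a check on the normalisations we compute one entry of the kernel. Let $m_i=\pi^{-1}\int_0^1x^{i-1}w(x)^{-1}dx$, and let $\mathrm K,\mathrm E$ be the complete elliptic integrals of modulus $t^{1/2}$. Then
\[
 m_0=\frac2\pi\mathrm K,\qquad m_0-tm_1=\frac2\pi\mathrm E,\qquad m_0-2(1+t)m_1+3tm_2=0,
\]
where the last relation comes from integrating the derivative of $\sqrt{xR(x)}$. Proposition \ref{moment} and \eqref{solved} give
\[
 -K(0,1)=-3K(1,0)=\tfrac32t^{3/2}(m_0m_2-m_1^2)
 =\frac{2}{\pi^2t^{1/2}}\big[(t-1)\mathrm K^2+2(2-t)\mathrm K\mathrm E-3\mathrm E^2\big].
\]
This agrees with the value of $G_{0,1}=-K(0,1)$ listed in \cite[\S6.3]{WF}.

\end{document}
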